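\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.35in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\cS{\mathcal S}
\def\tr{\operatorname{tr}}
\def\lb{\langle}
\def\rb{\rangle}

\title{\bf Absence of the fermion sign problem is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no algorithm decides whether the weights of a determinant quantum Monte Carlo simulation are nonnegative. This holds for a fixed number of fermion modes and a fixed density-density interaction decoupled by one auxiliary field, even under the promise that the average sign is either identically one or exponentially small in the inverse temperature. Consequently the known sufficient conditions for the absence of the sign problem are incomplete, and no effective list of further conditions can complete them.
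\end{abstract}

\section{Introduction}

Determinant quantum Monte Carlo \cite{BSS} writes the partition function of interacting fermions as an average of free fermion determinants. If these are nonnegative, they can be sampled as probabilities. Otherwise their cancellations typically make the cost grow exponentially at low temperature \cite{Loh}. A basic problem of the subject is therefore to determine when the determinants are nonnegative (see the review \cite{LY}). This paper shows that the problem has no effective solution.

In \cite{WZ}, Wu and Zhang derived nonnegativity from Kramers symmetry. Further conditions came from the split orthogonal group \cite{Wang}, Majorana reflection positivity \cite{WWL} and pairs of Majorana time reversal symmetries \cite{LJY}. Wei \cite{Wei} unified and extended these by means of contraction semigroups. All of these conditions are only sufficient. They leave open whether the list is complete, or at least can be completed.

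The sign problem is also known to be hard in the sense of complexity theory. This is so for a general efficient simulation method \cite{TW}, and for finding or recognizing a basis in which a local Hamiltonian has nonpositive off-diagonal entries \cite{MLH,IPM}. In those results the size of the system grows. Here it will be fixed.

Let $c_1,\dots,c_N$ be the annihilation operators on the Fock space $\Lambda\C^N$. For an $N\times N$ matrix $A$, put $\hat A=\sum A_{jk}c_j^*c_k$. Given a real symmetric matrix $K$ and a real diagonal matrix $V$, consider the Hamiltonian
$$
H=-\hat K+\tfrac12\hat V^2 ,
$$
which consists of a hopping term and a density-density interaction. Fix a time step $\tau>0$, and let $\theta_1,\theta_2,\dots$ be independent centered Gaussian variables of variance $\tau$. The Hubbard--Stratonovich identity $e^{-\tau\hat V^2/2}=\E\,e^{i\theta_1\hat V}$ expresses the Trotterized partition function at inverse temperature $L\tau$ as
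$$
\operatorname{Tr}\big(e^{\tau\hat K}e^{-\tau\hat V^2/2}\big)^L=\E\,w_L ,
$$
where the weight of the auxiliary field $(\theta_1,\dots,\theta_L)$ is
\begin{equation}\label{weight}
w_L=\det\big(I+e^{\tau K}e^{i\theta_1V}\cdots e^{\tau K}e^{i\theta_LV}\big).
\end{equation}
The pair $(K,V)$ is called \emph{sign-free} if $w_L\ge0$ for all $\tau>0$, all $L$ and all real $\theta_1,\dots,\theta_L$. The \emph{average sign} is
$$
s_L(\tau)=\frac{\E\,w_L}{\E\,|w_L|}\in(0,1].
$$

\begin{theorem}\label{main}
There are an integer $N$, a rational diagonal $N\times N$ matrix $V$ and a computable sequence $K_1,K_2,\dots$ of rational symmetric $N\times N$ matrices such that each pair $(K_j,V)$ satisfies exactly one of the following:
\begin{itemize}
\item[(a)] it is sign-free, so that $s_L(\tau)=1$ for all $\tau$ and $L$;
\item[(b)] for every $\tau>0$ there are $C,c>0$ with $s_L(\tau)\le Ce^{-cL}$ for all $L$.
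\end{itemize}
Moreover, the set of $j$ for which {\rm(a)} holds is not recursively enumerable.
\end{theorem}

In particular, no algorithm decides whether all weights are nonnegative, either for all time steps or for one prescribed time step. The theorem concerns the decoupling (\ref{weight}). It does not assert that $H$ has a sign problem in every other decoupling.

The proof is a reduction from the word problem for groups. Positivity questions for products of matrices are known to be undecidable in automata theory \cite{BJKP} and for tensor networks \cite{KGE,DCC}, and membership is undecidable for semigroups generated by matrix exponentials \cite{OPSW}. Two features of (\ref{weight}) require additional ideas. The determinant involves all exterior powers of the product at once. Also, there is no discrete alphabet, only one Hermitian propagator and one continuous field, and every value of the field must be controlled.

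Section 2 deals with the first point, by a criterion which reduces the sign of the determinant to that of one matrix element. Section 3 deals with the second, by encoding the word problem in a pair $(K,V)$. We prove Theorem~\ref{main} in Section 4. Its consequences for sufficient conditions are drawn in Section 5.

\section{Exterior powers}

In this section $E$ is a real Euclidean space of dimension $N$, $J$ is a skew-symmetric operator on $E$, and $K$ is a symmetric operator such that
\begin{equation}\label{gap}
Kv=v\ \text{ for a unit vector } v,\qquad K\le -I\ \text{ on } v^\perp .
\end{equation}
Let $\cS$ be the monoid generated by $e^{tK}$ ($t\ge0$) and $e^{\theta J}$ ($\theta\in\R$). It is closed under transposition. A sum of two or more eigenvalues of $K$ is at most $0$, and $e^{\theta J}$ is orthogonal. Since $\det(I+g)=\sum_k\tr\Lambda^kg$, every $g\in\cS$ therefore satisfies
\begin{equation}\label{ext}
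\|\Lambda^kg\|\le1\quad(k\ne1),\qquad |\det(I+g)-\tr g|\le2^N .
\end{equation}

\subsection{Nonnegative weights}

The following criterion is of Perron--Frobenius type.

\begin{lemma}\label{criterion}
We have $\det(I+g)\ge0$ for all $g\in\cS$ if and only if $\lb v,gv\rb\ge0$ for all $g\in\cS$.
\end{lemma}

\begin{proof}
By (\ref{gap}) and (\ref{ext}), $\det(I+e^{tK}g)=e^t\lb v,gv\rb+O(1)$ as $t\to\infty$. This shows that the condition is necessary.

Conversely, suppose that $\det(I+g)<0$ for some $g\in\cS$. Then $g$ has a real eigenvalue $\lambda<-1$. As $\|\Lambda^2g\|\le1$, this eigenvalue is algebraically simple and all others have modulus less than $1$. Hence $\lambda^{-k}g^k$ converges to a nonzero operator $R$.

Let $E_0$ be the linear span of $\cS v$. Both $E_0$ and $E_0^\perp$ are $\cS$-invariant, because $\cS$ is closed under transposition. Since $E_0^\perp\subset v^\perp$, the generators of $\cS$ have norm at most $1$ on $E_0^\perp$, so $R$ vanishes there. Thus $R$ restricts to a nonzero operator on $E_0$, and there are $a,b\in\cS$ with $\lb av,Rbv\rb\ne0$. Now
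$$
\lambda^{-k}\lb v,a^Tg^kb\,v\rb\longrightarrow\lb av,Rbv\rb .
$$
As $\lambda<0$, the number $\lb v,a^Tg^kb\,v\rb$ is negative for some $k$.
\end{proof}

\subsection{Negative weights}

Fix $\tau>0$ and call $X(\theta)=e^{\tau K/2}e^{\theta J}e^{\tau K/2}$ a \emph{time slice}. With Gaussian variables $\theta_l$ as in the introduction, put
$$
w_L=\det\big(I+X(\theta_1)\cdots X(\theta_L)\big).
$$
The next lemma shows that a single negative matrix element causes exponential cancellation. It is close in spirit to Protasov's test for a common invariant cone \cite{Pr}.

\begin{lemma}\label{decay}
Suppose that $\|J\|\le1$ and that $\lb v,g_0v\rb<0$ for some product $g_0$ of time slices. Then $|\E\,w_L|/\E\,|w_L|$ tends to $0$ exponentially as $L\to\infty$.
\end{lemma}

\begin{proof}
The operator
$$
T=\E\,X(\theta_1)=e^{\tau K/2}e^{\tau J^2/2}e^{\tau K/2}
$$
is positive definite. We have $\lb v,Tv\rb\ge e^{\tau/2}>1$, whereas $\lb x,Tx\rb\le e^{-\tau}$ for unit vectors $x\perp v$. So the largest eigenvalue $\rho$ of $T$ exceeds $1$, the other eigenvalues lie in $(0,1)$, and a unit eigenvector $\psi$ for $\rho$ satisfies $\lb\psi,v\rb\ne0$. By (\ref{ext}),
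\begin{equation}\label{upper}
\E\,w_L=\rho^L+O(1).
\end{equation}

Since $e^{-k\tau}X(0)^k\to vv^T$, the operator $g_1=X(0)^kg_0X(0)^k$ satisfies $\lb\psi,g_1\psi\rb<0$ for a large $k$. Write $g_1=X(\alpha_1)\cdots X(\alpha_\ell)$. Let $\sigma:\R^\ell\to\{\pm1\}$ be $-1$ exactly on the ball of radius $\delta$ about $(\alpha_1,\dots,\alpha_\ell)$, and let $p_\delta>0$ be the Gaussian measure of this ball. As $\delta\to0$, we have $p_\delta\to0$ and
$$
T_\delta:=\E\big[\sigma(\theta_1,\dots,\theta_\ell)X(\theta_1)\cdots X(\theta_\ell)\big]
=T^\ell-2p_\delta\big(g_1+o(1)\big).
$$
By first order perturbation of a simple eigenvalue, $T_\delta$ has a real simple eigenvalue
$$
\rho_\delta=\rho^\ell-2p_\delta\big(\lb\psi,g_1\psi\rb+o(1)\big),
$$
whose spectral projection $R_\delta$ tends to $\psi\psi^T$. Fix $\delta$ so small that $\rho_\delta>\rho^\ell$, the other eigenvalues of $T_\delta$ have modulus less than $1$, and $\tr(R_\delta T^r)\ge\frac12$ for $0\le r<\ell$.

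Write $L=q\ell+r$ with $0\le r<\ell$, and let $\sigma_1,\dots,\sigma_q$ be the values of $\sigma$ on the first $q$ consecutive blocks of $\ell$ variables. Independence and (\ref{ext}) give
$$
\E\,|w_L|\ge\E[\sigma_1\cdots\sigma_q\,w_L]\ge\tr(T_\delta^qT^r)-2^N\ge\tfrac12\rho_\delta^q-O(1).
$$
Comparison with (\ref{upper}) finishes the proof.
\end{proof}

\section{The word problem}

We first translate the word problem into a positivity question for products of symmetric matrices. We then obtain all of these matrices from different values of one auxiliary field.

\subsection{Products of matrices}

\subsubsection{Mihailova's subgroup}

By the theorems of Novikov--Boone and Higman--Neumann--Neumann, there is a finitely presented group $G$ on two generators $\alpha,\beta$ whose word problem is unsolvable (see Chapter IV of \cite{LS}). We fix such a presentation. The words which represent $1$ form a recursively enumerable set, so the words which do not represent $1$ do not.

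Let $F$ be the free group on $\alpha,\beta$. Following Mihailova \cite{Mi}, let $\Gamma\subset F\times F$ be generated by $(\alpha,\alpha)$, $(\beta,\beta)$ and the elements $(1,\varrho)$, where $\varrho$ runs over the relators. For $u\in F$,
\begin{equation}\label{Mih}
(1,u)\in\Gamma\iff u=1\ \text{in }G .
\end{equation}
Indeed, the two components of each generator have the same image in $G$, and $\Gamma$ contains $(1,h\varrho^{\pm1}h^{-1})$ for every $h\in F$.

\subsubsection{Rational quaternions}

The lemma below is classical (cf.\ \cite{Sw}). Rational rotations of this kind are used for undecidability in \cite{BJKP}.

\begin{lemma}
The unit quaternions $(3+4\mathbf i)/5$ and $(3+4\mathbf j)/5$ freely generate a free group.
\end{lemma}

\begin{proof}
Map the quaternions with integer coordinates to $2\times2$ matrices over $\mathbb F_5$ by
$$
\mathbf i\mapsto\begin{pmatrix}2&0\\0&-2\end{pmatrix},\qquad
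\mathbf j\mapsto\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$
The four quaternions $3\pm4\mathbf i$, $3\pm4\mathbf j$ become matrices of rank one. Their images are the distinct lines spanned by $(1,0)$, $(0,1)$, $(3,1)$, $(3,4)$, and the kernel of each is the image of its conjugate. A product of $k\ge1$ of them with no two adjacent factors conjugate is therefore nonzero modulo $5$. Hence it differs from $5^k$.
\end{proof}

We identify $F$ with this group of quaternions. Then $\Gamma$ acts on $\mathbb H^2=\R^8$ by left multiplication, through rational orthogonal matrices. Let $\gamma_1=1,\gamma_2,\dots,\gamma_r$ generate $\Gamma$, and define symmetric orthogonal matrices on $\mathbb H^2\oplus\mathbb H^2=\R^{16}$ by
$$
A_a=\begin{pmatrix}0&\gamma_a\\ \gamma_a^{-1}&0\end{pmatrix}\qquad(1\le a\le r).
$$
Given a word $u\in F$, consider the rational vectors
$$
x=(1,1;0,0),\qquad y=(1,u;0,0),\qquad |x|^2=|y|^2=2 .
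$$
A product of an odd number of the $A_a$ sends $x$ into the second summand. Since $A_aA_b$ acts on the first summand as $\gamma_a\gamma_b^{-1}$, the products of even length act there exactly as the elements of $\Gamma$. Thus (\ref{Mih}) gives
\begin{equation}\label{orbit}
y=A_{a_1}\cdots A_{a_k}x\ \text{ for some }k\ge0\text{ and }a_1,\dots,a_k\iff u=1\ \text{in }G .
\end{equation}
Because $A_1^2=I$, we may require $k\ge1$ on the left.

\subsubsection{One matrix element}

Let $q$ be a positive common denominator of the entries of all $A_a$, and let $p$ be one of the entries of $y$. On $\R^{20}=\R^{16}\oplus\R^2\oplus\R\oplus\R$, put
$$
B_a=qA_a\oplus qI_2\oplus1\oplus0\qquad(1\le a\le r),
$$
$$
\xi=(x;1,1;1;0),\qquad \eta=(-py;p,p;-1;0),\qquad f=(0;0,0;0;1).
$$
Set $m=r+2$ and add two more matrices,
$$
B_{r+1}=\xi f^T+f\xi^T,\qquad B_{r+2}=\eta f^T+f\eta^T .
$$
The matrices $B_1,\dots,B_m$ are rational and symmetric, and $B_af=0$ for $a\le r$.

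\begin{lemma}\label{words}
We have:
\begin{itemize}
\item[(a)] If $u\ne1$ in $G$, then $\lb f,Bf\rb\ge0$ for every product $B$ of the matrices $B_1,\dots,B_m$.
\item[(b)] If $u=1$ in $G$, then $\lb f,B_{r+2}B_{a_1}\cdots B_{a_k}B_{r+1}f\rb=-1$ for some $k\ge1$ and $a_1,\dots,a_k\le r$.
\end{itemize}
\end{lemma}

\begin{proof}
For $k\ge0$ and $a_1,\dots,a_k\le r$, write $W=B_{a_1}\cdots B_{a_k}$ and $A=A_{a_1}\cdots A_{a_k}$. Then
\begin{align*}
\lb\xi,W\xi\rb&=q^k\big(2+\lb x,Ax\rb\big)+1>0,\\
\lb\eta,W\eta\rb&=p^2q^k\big(2+\lb y,Ay\rb\big)+1>0,\\
\lb\eta,W\xi\rb&=pq^k\big(2-\lb y,Ax\rb\big)-1 .
\end{align*}
The number $pq^k(2-\lb y,Ax\rb)$ is a nonnegative integer, and it vanishes exactly when $Ax=y$. With (\ref{orbit}), this proves (b).

If $u\ne1$ in $G$, it follows that $\lb\eta,W\xi\rb\ge0$ for all such $W$. Hence also $\lb\xi,W\eta\rb=\lb\eta,W^T\xi\rb\ge0$. Consider the convex cone generated by $f$ and all the vectors $W\xi$ and $W\eta$. It is preserved by $B_1,\dots,B_r$. The matrix $B_{r+1}$ sends $f$ to $\xi$ and any other generator $z$ to $\lb\xi,z\rb f$, so it preserves the cone as well. The same holds for $B_{r+2}$. Since $\lb f,\cdot\,\rb$ is nonnegative on the cone, (a) follows.
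\end{proof}

\subsection{Products of time slices}

\subsubsection{Nonnegative interpolation}

Put $n=2^m$, so that $z^n-1=(z-1)\prod_{a=1}^m(z^{2^{a-1}}+1)$. On the unit circle, define
$$
\phi_0(z)=\Big|\frac{z^n-1}{n(z-1)}\Big|^2=\sum_{|k|<n}\frac{n-|k|}{n^2}\,z^k,\qquad
\phi_a(z)=\Big|\frac{z^n-1}{z^{2^{a-1}}+1}\Big|^2\quad(1\le a\le m).
$$
These are nonnegative Laurent polynomials with rational coefficients. They are invariant under $z\mapsto z^{-1}$ and involve only exponents $|k|<n$. For $\zeta_b=e^{2\pi i/2^b}$ and $0\le a,b\le m$,
\begin{equation}\label{nodes}
\phi_a(\zeta_b)\ne0\iff a=b,\qquad\text{and}\qquad\phi_0(1)=1 .
\end{equation}
The coefficient of $z^k$ in $\phi_0$ is positive for every $|k|<n$. So we can compute a rational $\epsilon>0$ for which all the coefficients $Q_k=Q_{-k}$ of
\begin{equation}\label{M}
M(z)=\phi_0(z)I+\epsilon\sum_{a=1}^m\phi_a(z)B_a=\sum_{|k|<n}Q_kz^k
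\end{equation}
are positive definite. Each value of $M$ on the unit circle is a nonnegative combination of $I,B_1,\dots,B_m$. By (\ref{nodes}), $M(1)=I$, and $M(\zeta_b)$ is a positive multiple of $B_b$ for $1\le b\le m$.

\subsubsection{The Hamiltonian}

We now apply Naimark's dilation over the rationals. By completing squares, $Q_k$ is a sum of $20$ matrices $c\,zz^T$ with rational $c>0$ and rational vectors $z$. Writing each $c$ as a sum of four rational squares, we compute rational $80\times20$ matrices $C_k=C_{-k}$ with $Q_k=C_k^TC_k$.

Let $N=80(2n-1)$ and $\C^N=\bigoplus_{|k|<n}\C^{80}$. Define $V$ to be multiplication by $k/n$ on the $k$-th summand. Neither $N$ nor $V$ depends on $u$. Let $S$ be the $N\times20$ matrix with blocks $C_k$. Then
\begin{equation}\label{dilation}
S^Te^{i\theta V}S=M(e^{i\theta/n})\qquad(\theta\in\R).
\end{equation}
In particular $S^TS=I$. Hence $v=Sf$ is a unit vector, and $\Pi=vv^T$ and $P=SS^T$ are orthogonal projections with $\Pi\le P$. We set
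\begin{equation}\label{K}
K=K(u)=2\Pi+5P-6I .
\end{equation}
This rational symmetric matrix is computable from $u$. Its eigenvalue on $v$ is $1$, its other eigenvalues are $-1$ and $-6$, and
\begin{equation}\label{prop}
e^{tK}=(e^t-e^{-t})\,\Pi+(e^{-t}-e^{-6t})\,P+e^{-6t}I .
\end{equation}
All three coefficients are nonnegative for $t\ge0$.

\section{Undecidability}

\noindent{\bf Proof of Theorem~\ref{main}:}
Let $u_1,u_2,\dots$ be an effective enumeration of $F$ and put $K_j=K(u_j)$. The set of $j$ with $u_j\ne1$ in $G$ is not recursively enumerable. It therefore suffices to show that $(K(u),V)$ satisfies (a) when $u\ne1$ in $G$, and (b) when $u=1$ in $G$.

Consider the real form
$$
E=\big\{(z_k)\in\C^N:\ z_{-k}=\overline{z_k}\ \text{ for all }k\big\}
$$
of $\C^N$, on which the Hermitian product is real. Because $C_k=C_{-k}$ is real, we have $S\R^{20}\subset E$ and $S^TE\subset\R^{20}$. So $K$ preserves $E$ and satisfies (\ref{gap}). The operator $J=iV$ also preserves $E$, where it is skew-symmetric of norm less than $1$. Determinants on $E$ agree with those on $\C^N$, and conjugation by $e^{\tau K/2}$ identifies (\ref{weight}) with the weight in Lemma~\ref{decay}. Thus Section 2 applies.

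Suppose first that $u\ne1$ in $G$, and let $g\in\cS$. In $\lb v,gv\rb$, expand every factor $e^{tK}$ by (\ref{prop}). A factor $I$ merges two adjacent exponentials of $iV$ into one, while a factor $\Pi=vv^T$ splits the matrix element into a product of two. Consequently $\lb v,gv\rb$ is a nonnegative combination of products of numbers of the form
$$
\lb v,e^{i\theta_1V}Pe^{i\theta_2V}\cdots Pe^{i\theta_lV}v\rb
=\lb f,M(e^{i\theta_1/n})\cdots M(e^{i\theta_l/n})f\rb ,
$$
where we used (\ref{dilation}). These numbers are nonnegative by (\ref{M}) and Lemma~\ref{words}(a). By Lemma~\ref{criterion}, the pair $(K,V)$ is sign-free.

Suppose next that $u=1$ in $G$. Take $a_1,\dots,a_k$ from Lemma~\ref{words}(b), and put $a_0=r+2$ and $a_{k+1}=r+1$. For $0\le j\le k+1$, let $U_j=e^{i\theta V}$ with $\theta=2\pi n/2^{a_j}$. Then $S^TU_jS=\mu_jB_{a_j}$ with $\mu_j>0$. We claim that
\begin{equation}\label{limit}
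\lim_{t\to\infty}e^{(k+1)t}\,\lb v,U_0e^{tK}U_1e^{tK}\cdots e^{tK}U_{k+1}v\rb=-\mu_0\mu_1\cdots\mu_{k+1}.
\end{equation}

By (\ref{prop}),
$$
e^te^{tK}=(e^{2t}-1)\,\Pi+(1-e^{-5t})\,P+e^{-5t}I .
$$
The expression in (\ref{limit}) is thus a finite linear combination of the numbers
$$
\lb v,U_0Y_0U_1Y_1\cdots U_kY_kU_{k+1}v\rb,\qquad Y_j\in\{\Pi,P,I\},
$$
which do not depend on $t$. For $1\le j\le k$, the symmetric matrix $B_{a_j}$ annihilates $f$, so
$$
PU_j\Pi=\Pi U_jP=\Pi U_j\Pi=0 .
$$
In a nonzero term, every neighbor of a $\Pi$ in the sequence $(Y_0,\dots,Y_k)$ must therefore be an $I$. Each entry has one or two neighbors, since $k\ge1$. Hence a nonzero term with $d$ entries equal to $I$ has at most $2d$ entries equal to $\Pi$, and its coefficient is at most $e^{4dt}e^{-5dt}=e^{-dt}$. Only the term with all $Y_j=P$ survives in the limit. Its coefficient tends to $1$, and its value is $-\mu_0\cdots\mu_{k+1}$ by Lemma~\ref{words}(b). This proves (\ref{limit}).

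Given $\tau>0$, let $t$ be a large integer multiple of $\tau$. Since $X(0)=e^{\tau K}$, the operator
$$
g_0=e^{\tau K/2}\,U_0e^{tK}U_1\cdots e^{tK}U_{k+1}\,e^{\tau K/2}
$$
is a product of time slices. By (\ref{limit}) it satisfies $\lb v,g_0v\rb<0$, and Lemma~\ref{decay} gives (b). \qed

\section{Sufficient conditions}

The conditions of \cite{WZ,Wang,WWL,LJY,Wei} have a common form. Each asks for finitely many auxiliary matrices which satisfy polynomial equations and inequalities together with the generators $K$ and $\pm iV$. For instance, \cite{Wei} asks for anticommuting real orthogonal matrices $J_1=\pm J_1^T$ and $J_2=-J_2^T$ such that the Majorana matrix $A$ of every generator satisfies
$$
J_1^TAJ_1=\bar A,\qquad i(J_2A-\bar AJ_2)\le0 .
$$
Conditions of this form are decidable for rational $K$ and $V$, by Tarski's theorem that the first order theory of the real field is decidable \cite{Ta}. This remains true if one allows an arbitrary complex change of Majorana basis and a splitting into independent subsystems.

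\begin{corollary}
Let $(K_j,V)$ be the pairs constructed above.
\begin{itemize}
\item[(a)] Every recursively enumerable set of sign-free pairs omits infinitely many of the sign-free pairs $(K_j,V)$. In particular, infinitely many sign-free pairs satisfy none of the conditions of \cite{WZ,Wang,WWL,LJY,Wei}.
\item[(b)] Fix $\tau=\log2$. Among the pairs $(K_j,V)$ which are not sign-free, the least $L$ for which a negative weight exists is not bounded by any computable function of $K_j$.
\end{itemize}
\end{corollary}

\begin{proof}
If only finitely many pairs were omitted in (a), we could add them to the set and then enumerate all $j$ for which $(K_j,V)$ is sign-free. This contradicts Theorem~\ref{main}.

For $\tau=\log2$, the matrix $e^{\tau K_j}$ is rational by (\ref{prop}). The real number $w_L$ is then a polynomial with rational coefficients in the variables $\cos(\theta_l/n)$ and $\sin(\theta_l/n)$. For each $L$, Tarski's theorem decides whether it takes a negative value. A computable bound in (b) would thus decide between the two cases of Theorem~\ref{main}.
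\end{proof}

Part (b) says that even an exhaustive test of all fields, down to any temperature computable from the model, cannot certify in general that the sign problem is absent.

Our proof uses that the field acts by unitary operators, which corresponds to the positive sign of $\hat V^2$ in $H$. It also keeps the decoupling fixed, although a quartic interaction can be written as a combination of squares in many ways. We do not know whether these restrictions can be removed.

\begin{question}
Does undecidability persist for $H=-\hat K-\frac12\hat V^2$ with its real auxiliary field? Is it undecidable whether a given quartic Hamiltonian has at least one sign-free Hubbard--Stratonovich decoupling?
\end{question}

\end{document}
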